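# Unions of two subsets of Hadamard spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a metric space of bounded geometry which is the union of two pieces, each isometric to a subset of a Hadamard space, and which has no quasi-isometric embedding into any Hadamard space. Thus the union theorem of K. and Y. Makarychev does not extend from Hilbert space to nonpositive curvature. The obstruction persists when the metric is raised to any power $\theta\in(1/2,1]$, and the exponent $1/2$ is optimal.

## 1. Introduction

Suppose that a metric space is covered by two subsets, each of which has a bi-Lipschitz embedding into a space of a given class. Does the whole space have one? M. Mendel and A. Naor proved that it does for ultrametric spaces, and asked about Hilbert space ([MN1]). K. and Y. Makarychev gave a positive answer ([MM]): if the pieces embed into Hilbert space with distortions $D_0$ and $D_1$, then the union embeds with distortion at most $7D_0D_1+2(D_0+D_1)$. In this paper we settle the union problem for Hadamard spaces, the nonlinear counterpart of Hilbert space. The answer is negative, even when the pieces embed isometrically.

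**Theorem 1.1.** *There is a metric space $(X,d)$ of bounded geometry and a partition $X=X_0\cup X_1$ such that:*

a) *each of $X_0$, $X_1$ is isometric to a subset of a Hadamard space;*

b) *$X$ has no quasi-isometric embedding, and in particular no bi-Lipschitz embedding, into any Hadamard space. The same is true of $(X,d^\theta)$ for every $\theta\in(1/2,1]$.*

The terminology is as follows:

- a *Hadamard space* is a complete CAT(0) space, with no assumption on dimension or local compactness;
- *bounded geometry* means that the number of points in a ball is bounded in terms of its radius;
- a map $f$ has *distortion* at most $D$ if, for some $\lambda>0$, one has $\lambda d(x,y)\le d(f(x),f(y))\le D\lambda d(x,y)$ for all $x,y$.

The space $X$ is assembled from finite spaces, for which the estimate is quantitative.

**Theorem 1.2.** *There are a constant $\kappa>0$ and arbitrarily large finite metric spaces $M$, each the union of two subsets isometric to subsets of Hadamard spaces, such that every embedding of $M$ into a Hadamard space has distortion at least $\kappa(\log \#M)^{1/8}$.*

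We do not know the best exponent in Theorem 1.2. The range of $\theta$ in Theorem 1.1, on the other hand, is sharp.

**Theorem 1.3.** *Let $(Z,d)$ be the union of $k$ subsets, each of which embeds into a Hadamard space with distortion at most $D$. Then $(Z,d^{1/2})$ embeds into a Hadamard space with distortion at most $8\sqrt{kD}$.*

Union problems have been studied for several other targets. Coarse embeddability into Hilbert space passes to finite unions ([DG]). For $L_1$ see [NR] and [OR]. The recent paper [KK] discusses union problems for metric type and universality, and considers pieces with curvature bounds. As far as we know, the bi-Lipschitz problem for Hadamard targets had remained open. The proof in [MM] rests on Kirszbraun's extension theorem. Its version for Hadamard targets ([LS]) requires a source of nonnegative curvature, and so does not apply here.

The problem is also part of M. Gromov's question of which metric spaces sit inside Hadamard spaces. Embeddability with a given distortion is characterized by inequalities between squared distances ([ANN], [LP]), and metric cotype shows that some spaces do not even embed coarsely ([EMN]). No coarse obstruction can give Theorem 1.1, since $X$ embeds coarsely by Theorem 1.3.

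Let us describe the construction. It depends on three parameters $n,m,h$.

We start with a graph whose vertices are pairs $(a_0,a_1)$ of points at distance $n$ in a large Hamming cube, and pass to a finite covering without short cycles. The Euclidean cone over this covering is a Hadamard space. Such cones were used by Gromov, by T. Kondo and by Mendel and Naor in connection with expanders ([G], [K], [MN3]). Combining the metric of the cone with the Euclidean position $\sqrt h\,a_0$ gives a metric $d_0$ on the vertices of the covering. Using $\sqrt h\,a_1$ instead gives a metric $d_1$.

The two Euclidean positions of a vertex are at distance $\sqrt{hn}$, which will be much larger than $h$. Nevertheless $|d_0-d_1|\le 2h$, because distances in the cone grow linearly with the graph distance. So the two copies of the vertex set can be placed at distance $h$ from each other. In joining two layers by rungs we follow the pattern of the twisted unions of [JL] and [NR].

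Given an embedding of the union into a Hadamard space, we take barycenters over the fibres of the covering. This brings back the short cycles of the original graph. We then apply Enflo's inequality ([E]) twice: first to the moves which fix $a_0$ or $a_1$, and then to the moves from $a_0$ to $a_1$. The two steps are arranged as in the analysis of replacement products ([RVW]).

The plan of the paper is the following:

- Section 2 recalls what we need about Hadamard spaces.
- Section 3 deals with coverings of large girth and the cones over them.
- Section 4 defines the finite spaces $M(n,m,h)$.
- Section 5 contains the lower bound for their distortion.
- Section 6 deduces Theorems 1.1 and 1.2.
- The Appendix proves Theorem 1.3, by known methods.

All products of metric spaces carry the $\ell^2$-metric. The letter $\mathbf E$ denotes expectation, and $\|\xi\|_2=(\mathbf E\,\xi^2)^{1/2}$. Our general reference for CAT(0) spaces is [BH].

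## 2. Barycenters and cubes

Let $Y$ be a Hadamard space. If $\mu$ is the midpoint of $x$ and $z$, then for all $y\in Y$,
$$2d(y,\mu)^2\le d(y,x)^2+d(y,z)^2-\tfrac12 d(x,z)^2. \tag{1}$$

Let $y_1,\dots,y_k\in Y$, and let $p_1,\dots,p_k\ge0$ have sum $1$. The function $z\mapsto\sum p_i\,d(z,y_i)^2$ has a unique minimum point $b$, the *barycenter*. It has the following two properties ([S, Props. 4.3, 4.4 and Th. 6.3]). First, for all $z\in Y$,
$$\sum p_i\,d(z,y_i)^2\ge d(z,b)^2+\sum p_i\,d(b,y_i)^2. \tag{2}$$
Second, if $b'$ is the barycenter of $y'_1,\dots,y'_k$ with the same weights, then
$$d(b,b')\le\sum p_i\,d(y_i,y_i'). \tag{3}$$
Taking all $y'_i$ equal to $z$ gives $d(b,z)\le\sum p_i\,d(y_i,z)$. In particular, a closed ball which contains all the $y_i$ contains $b$. When no weights are mentioned, they are equal.

A *diagonal* of the cube $\{0,1\}^k$ is a pair of points which differ in every coordinate. An *edge* is a pair which differ in exactly one. We recall Enflo's inequality together with its proof.

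**Lemma 2.1.** *For any map $\psi:\{0,1\}^k\to Y$, the mean of $d(\psi(\varepsilon),\psi(\varepsilon'))^2$ over the diagonals is at most $k$ times its mean over the edges.*

*Proof.* Let $x,y,z,w\in Y$, and let $\mu$ be the midpoint of $x,z$. Since $d(y,w)^2\le 2d(y,\mu)^2+2d(w,\mu)^2$, inequality (1) gives
$$d(x,z)^2+d(y,w)^2\le d(x,y)^2+d(y,z)^2+d(z,w)^2+d(w,x)^2.$$
There are $2^{k-1}$ diagonals and $k2^{k-1}$ edges. So we must show that the sum over the diagonals is at most the sum over the edges.

This is clear for $k=1$. For $k>1$ and a diagonal $\{\eta,\eta'\}$ of $\{0,1\}^{k-1}$, apply the last inequality to the images of $(\eta,0),(\eta',0),(\eta',1),(\eta,1)$. Now sum over $\{\eta,\eta'\}$. The left side is the sum over the diagonals of $\{0,1\}^k$. The right side is the sum over the diagonals of two opposite facets and over the edges joining these facets. We conclude by induction. $\square$

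## 3. Coverings and cones

All graphs are finite and simple, but not necessarily connected. The *girth* is the smallest number of edges in a cycle. If $p:\widetilde\Gamma\to\Gamma$ is a covering, the lifts of an edge $\{v,v'\}$ define a bijection between the fibres $p^{-1}(v)$ and $p^{-1}(v')$.

The next lemma is standard; the argument is that of G. Margulis ([Ma]). The bound on the number of sheets is needed only for Theorem 1.2.

**Lemma 3.1.** *There is a constant $C$ with the following property. Let $\Gamma$ be a graph with degrees at most $\Delta$, where $\Delta\ge 2$, and let $g\ge1$ be an integer. Then $\Gamma$ has a covering of girth greater than $g$ with at most $\Delta^{Cg}$ sheets.*

*Proof.* Colour the edges with colours $1,\dots,2\Delta$ so that edges with a common vertex have different colours. Orient each edge arbitrarily. The matrices
$$u=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
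freely generate a free group. Hence so do the elements $t_j=u^jwu^{-j}$, $1\le j\le2\Delta$. The operator norms of the $t_j^{\pm1}$ are at most $L=3(4\Delta+1)^2$.

A nonempty reduced word of length at most $g$ in the $t_j$ is therefore an integer matrix, different from the identity, whose entries have absolute value at most $L^g$. It remains nontrivial in $Q=SL_2(\mathbf Z/q)$, where $q=L^g+2$.

Take as vertices of $\widetilde\Gamma$ the pairs $(v,\gamma)$, where $v$ is a vertex of $\Gamma$ and $\gamma\in Q$. For each oriented edge $v\to v'$ of colour $j$, join $(v,\gamma)$ to $(v',\gamma t_j)$. Consecutive edges of a cycle in $\widetilde\Gamma$ have different colours. So the cycle spells a reduced word which is trivial in $Q$, and its length exceeds $g$. The number of sheets is at most $q^4$. $\square$

Let $\ell$ denote the path metric on the vertices of $\widetilde\Gamma$, with edges of length $1$ and with $\ell=\infty$ between different components.

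**Lemma 3.2.** *Assume that $\widetilde\Gamma$ has girth at least $2n$. Then*
$$c(x,y)=\frac{2n}{\pi}\,\sin\frac{\pi\min(\ell(x,y),n)}{2n}$$
*is a metric on its vertex set, and this metric space is isometric to a subset of a Hadamard space. Moreover,*
$$\tfrac2\pi\min(\ell,n)\le c\le\min(\ell,n). \tag{4}$$

*Proof.* Give each edge length $\pi/n$. Every cycle now has length at least $2\pi$, so each component is CAT(1). By Berestovskii's theorem ([BH, II.3.14]), the Euclidean cone over a CAT(1) space is CAT(0). Join the cones over the components at their tips. The result is a Hadamard space, and $c$ is the distance between the points at radius $n/\pi$ over the vertices. The inequalities (4) follow from $2t/\pi\le\sin t\le t$ on $[0,\pi/2]$. $\square$

## 4. The spaces $M(n,m,h)$

In this section and the next one we fix positive integers $n,m,h$, with $m$ even.

Let $B$ be the additive group of $n\times m$ matrices over $\mathbf Z/2$. Write $|a|$ for the number of nonzero entries of $a\in B$, and $J$ for the matrix all of whose entries are $1$. Let $S\subset B$ be the set of matrices with exactly one nonzero entry in each row. Two elements of $S$ are *neighbours* if they differ in exactly one row. For $s,s'\in S$, the number $|s+s'|$ is twice the number of rows in which they differ.

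**Definition 4.1.** The graph $\Gamma$ has vertex set
$$V=\{(a_0,a_1)\in B\times B:\ a_0+a_1\in S\}.$$
For $v\in V$, denote its two entries by $a_0(v),a_1(v)$ and their sum by $s(v)$. For $i=0,1$, the vertices $v,v'$ are joined by an *edge of type $i$* if $a_i(v)=a_i(v')$ and $s(v),s(v')$ are neighbours.

This graph is regular of degree $2n(m-1)$. For each $i$, the map $v\mapsto(a_i(v),s(v))$ is a bijection of $V$ onto $B\times S$.

Let $p:\widetilde\Gamma\to\Gamma$ be the covering given by Lemma 3.1 with $g=2n$. Let $\widetilde V$ be its vertex set, and $c$ the metric of Lemma 3.2. We regard $a_0,a_1,s$ as functions on $\widetilde V$ by composing them with $p$. For $x,y\in\widetilde V$ and $i=0,1$, put
$$d_i(x,y)=\bigl(c(x,y)^2+h\,|a_i(x)+a_i(y)|\bigr)^{1/2}.$$

**Lemma 4.2.** a) *Each $(\widetilde V,d_i)$ is isometric to a subset of a Hadamard space.*

b) *For all $x,y\in\widetilde V$, one has $|d_0(x,y)-d_1(x,y)|\le2h$.*

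*Proof.* a) View $B$ as $\{0,1\}^{nm}\subset\mathbf R^{nm}$. Then $|a+a'|$ is the square of the Euclidean distance between $a$ and $a'$. So $x\mapsto(x,\sqrt h\,a_i(x))$ is an isometric embedding into the product of the cone of Lemma 3.2 with $\mathbf R^{nm}$.

b) We may assume that $x\ne y$. The matrices $a_0(x)+a_0(y)$ and $a_1(x)+a_1(y)$ differ by $s(x)+s(y)$. Hence
$$|d_0(x,y)^2-d_1(x,y)^2|\le h\,|s(x)+s(y)|.$$
Each edge changes one row of $s$, and there are only $n$ rows. Therefore, by (4),
$$|s(x)+s(y)|\le2\min(\ell(x,y),n)\le\pi\,c(x,y).$$
Dividing by $d_0(x,y)+d_1(x,y)\ge2c(x,y)$, we get $|d_0(x,y)-d_1(x,y)|\le\pi h/2\le 2h$. $\square$

**Definition 4.3.** The space $M(n,m,h)$ is the set $\widetilde V\times\{0,1\}$ with the symmetric function $d$ given by
$$d((x,i),(y,i))=d_i(x,y),\qquad d((x,0),(y,1))=h+\min_{z\in\widetilde V}\bigl(d_0(x,z)+d_1(z,y)\bigr).$$
The subsets $\widetilde V\times\{0\}$ and $\widetilde V\times\{1\}$ are its *layers*.

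**Proposition 4.4.** *The function $d$ is a metric, and each layer is isometric to a subset of a Hadamard space. Moreover, for $x,y\in\widetilde V$ and $i=0,1$:*

a) *if $\{x,y\}$ is a lift of an edge of type $i$, then $d((x,i),(y,i))\le1$;*

b) *$d((x,0),(x,1))=h$;*

c) *if $a_i(y)=a_i(x)$, then $d((x,i),(y,i))\le n$;*

d) *if $a_i(y)=a_i(x)+J$, then $d((x,i),(y,i))\ge(hnm)^{1/2}$.*

*Proof.* The only case of the triangle inequality which is not immediate is that of two points in one layer and an intermediate point in the other. By symmetry, let these be $(x,0),(x',0)$ and $(y,1)$. For all $z,z'\in\widetilde V$, Lemma 4.2.b) gives
$$\begin{aligned}
d_0(x,x')&\le d_0(x,z)+d_1(z,z')+2h+d_0(z',x')\\
&\le\bigl(h+d_0(x,z)+d_1(z,y)\bigr)+\bigl(h+d_0(x',z')+d_1(z',y)\bigr).
\end{aligned}$$
Minimizing over $z,z'$ gives the required inequality. The assertion on the layers is Lemma 4.2.a). Properties a)–d) follow from the definitions and (4). $\square$

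## 5. The distortion estimate

**Theorem 5.1.** *Let $0<\theta\le1$. If $(M(n,m,h),d^\theta)$ embeds into a Hadamard space with distortion at most $D$, then*
$$(hnm)^{\theta/2}\le D\Bigl(\sqrt m\,\bigl(2\sqrt n+h^\theta\bigr)+2n^\theta\Bigr).$$

After rescaling the target $Y$, we may assume that the embedding $f$ satisfies
$$d(\xi,\eta)^\theta\le d(f(\xi),f(\eta))\le D\,d(\xi,\eta)^\theta .$$
We keep $Y$ and $f$ fixed until the end of this section.

### Averaging over the fibres

For $i=0,1$, define maps $g_i:V\to Y$ and $G_i:B\to Y$ as follows:

- $g_i(v)$ is the barycenter of the points $f(x,i)$, where $x\in p^{-1}(v)$;
- $G_i(a)$ is the barycenter of the points $g_i(v)$, where $v\in V$ and $a_i(v)=a$.

**Lemma 5.2.** a) *If $\{v,v'\}$ is an edge of type $i$, then $d(g_i(v),g_i(v'))\le D$.*

b) *For all $v\in V$, one has $d(g_0(v),g_1(v))\le Dh^\theta$.*

c) *For all $a\in B$ and $i=0,1$, one has $d(G_i(a),G_i(a+J))\ge(hnm)^{\theta/2}-2Dn^\theta$.*

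*Proof.* For a), match the fibres over $v$ and $v'$ by the lifts of the edge, and apply (3) and Proposition 4.4.a). For b), match $(x,0)$ with $(x,1)$, and apply (3) and Proposition 4.4.b).

For c), choose $x\in\widetilde V$ with $a_i(x)=a$. By Proposition 4.4.c), the closed ball of radius $Dn^\theta$ about $f(x,i)$ contains $f(y,i)$ whenever $a_i(y)=a$. It therefore contains all the points $g_i(v)$ with $a_i(v)=a$, and hence $G_i(a)$. In the same way, if $a_i(x')=a+J$, then $G_i(a+J)$ lies within $Dn^\theta$ of $f(x',i)$. Finally, $d(f(x,i),f(x',i))\ge(hnm)^{\theta/2}$ by Proposition 4.4.d). $\square$

### The inner cubes

**Lemma 5.3.** *If $v$ is uniformly distributed in $V$, then*
$$\bigl\|d\bigl(G_0(a_0(v)),G_1(a_1(v))\bigr)\bigr\|_2\le D\,(2\sqrt n+h^\theta).$$

*Proof.* Fix $i$ and $a\in B$. For $\sigma\in S$, let $\varphi(\sigma)$ be the value of $g_i$ at the vertex with $a_i=a$ and $s=\sigma$. By Lemma 5.2.a), $\varphi$ sends neighbours to points at distance at most $D$.

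Let $\sigma,\sigma'$ be independent and uniform in $S$. For $\varepsilon\in\{0,1\}^n$, let $\sigma^\varepsilon\in S$ be the matrix whose $j$th row is that of $\sigma$ if $\varepsilon_j=0$, and that of $\sigma'$ if $\varepsilon_j=1$. At the ends of an edge of the cube, these matrices are equal or are neighbours. At the ends of a diagonal, they are again independent and uniform in $S$. Applying Lemma 2.1 to $\varepsilon\mapsto\varphi(\sigma^\varepsilon)$ and taking expectations, we find
$$\mathbf E\,d(\varphi(\sigma),\varphi(\sigma'))^2\le nD^2.$$

The point $G_i(a)$ is the barycenter of the values of $\varphi$. By (3), $d(\varphi(\sigma),G_i(a))$ is at most the mean over $\sigma'$ of $d(\varphi(\sigma),\varphi(\sigma'))$. Hence $\mathbf E\,d(\varphi(\sigma),G_i(a))^2\le nD^2$. Averaging over $a$, we obtain
$$\bigl\|d\bigl(g_i(v),G_i(a_i(v))\bigr)\bigr\|_2\le D\sqrt n\qquad(i=0,1).$$
These two estimates, Lemma 5.2.b) and Minkowski's inequality prove the lemma. $\square$

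### The outer cubes

*Proof of Theorem 5.1.* Let $a\in B$ and $\sigma\in S$ be independent and uniform. For $1\le j\le m$, let $\sigma_j$ be obtained from $\sigma$ by shifting the columns cyclically by $j$ places. Each $\sigma_j$ is uniform in $S$, and $\sigma_1+\dots+\sigma_m=J$.

For $\varepsilon\in\{0,1\}^m$, let $i(\varepsilon)\in\{0,1\}$ be the parity of $\sum\varepsilon_j$, and put
$$a^\varepsilon=a+\sum_j\varepsilon_j\sigma_j,\qquad\psi(\varepsilon)=G_{i(\varepsilon)}(a^\varepsilon).$$

Consider an edge $\{\varepsilon,\varepsilon'\}$ in direction $j$, with $i(\varepsilon)=0$ and $i(\varepsilon')=1$. Given $\sigma$, the matrix $a^\varepsilon$ is uniform in $B$. So $(a^\varepsilon,a^{\varepsilon'})=(a^\varepsilon,a^\varepsilon+\sigma_j)$ is uniform in $V$. By Lemma 5.3,
$$\mathbf E\,d(\psi(\varepsilon),\psi(\varepsilon'))^2\le D^2(2\sqrt n+h^\theta)^2.$$
Lemma 2.1 now shows that, for some values of $a$ and $\sigma$, there is a diagonal $\{\varepsilon,\varepsilon'\}$ with
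$$d(\psi(\varepsilon),\psi(\varepsilon'))\le D\sqrt m\,(2\sqrt n+h^\theta).$$

On a diagonal, $a^{\varepsilon'}=a^\varepsilon+J$. Also $i(\varepsilon)=i(\varepsilon')$, because $m$ is even. By Lemma 5.2.c), the left side is therefore at least $(hnm)^{\theta/2}-2Dn^\theta$. $\square$

## 6. Proof of the main results

**Proposition 6.1.** *Let $1/2<\theta\le1$ and $n\ge1$. Let $h$ be the smallest integer $\ge n^{1/(2\theta)}$, and $m$ the smallest even integer $\ge n^{2\theta-1}$. Then every embedding of $(M(n,m,h),d^\theta)$ into a Hadamard space has distortion at least*
$$\tfrac18\,n^{(\theta-1/2)^2}.$$

*Proof.* We have $h^\theta\le2\sqrt n$ and $m\le2n^{2\theta-1}$. So the right side in Theorem 5.1 is at most $D(4\sqrt2+2)n^\theta\le8Dn^\theta$. The left side is at least
$$\bigl(n^{1/(2\theta)}\,n^{2\theta}\bigr)^{\theta/2}=n^{1/4+\theta^2}.$$
Since $\tfrac14+\theta^2-\theta=(\theta-\tfrac12)^2$, the result follows. $\square$

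*Proof of Theorem 1.2.* Take $\theta=1$ and $n$ even, so that $m=n$. Put $M=M(n,n,\lceil\sqrt n\,\rceil)$. Its two layers embed isometrically into Hadamard spaces, while $M$ requires distortion at least $n^{1/4}/8$.

The graph $\Gamma$ has $2^{n^2}n^n$ vertices, and by Lemma 3.1 the covering has at most $(2n^2)^{2Cn}$ sheets. Thus $\log\#M\le C'n^2$ for a constant $C'$. This gives the theorem. $\square$

*Proof of Theorem 1.1.* Enumerate the spaces $M(n,m,h)$, for all positive integers $n,m,h$ with $m$ even, as $M_1,M_2,\dots$ Rescale $M_k$ so that its nonzero distances are at least $\max(k,\#M_k)$.

In the embedding of Lemma 4.2.a), each layer lies on a sphere. Its center is the pair formed by the tip of the cone and the center of the Euclidean cube. The radius is the same for the two layers; call it $r_k$ after rescaling. Put $T_k=\max(r_k,\operatorname{diam}M_k)$.

Let $X$ be the disjoint union of the $M_k$, with
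$$d(x,y)=T_k+T_l\qquad(x\in M_k,\ y\in M_l,\ k\ne l).$$
This is a metric, since $T_k\ge\operatorname{diam}M_k$. A ball of radius $r$ can contain a point of $M_l$ other than its own center only if $\max(l,\#M_l)\le r$. So it has at most $r^2+1$ points, and $X$ has bounded geometry.

a) Let $X_i$ be the union of the layers with index $i$. For each $k$, take the Hadamard space containing the $i$th layer of $M_k$, and attach a segment of length $T_k-r_k$ at the center of the sphere. Identify the free ends of all these segments. Gluing CAT(0) spaces along points gives a CAT(0) space ([BH, II.11]). Its completion is a Hadamard space which contains $X_i$ isometrically.

b) Let $\theta\in(1/2,1]$. Suppose that a map $f$ from $X$ to a Hadamard space satisfies
$$L^{-1}d(x,y)^\theta-A\le d(f(x),f(y))\le L\,d(x,y)^\theta+A$$
with $L\ge1$ and $A\ge0$. If $k^\theta\ge2LA$, the restriction of $f$ to $(M_k,d^\theta)$ has distortion at most $4L^2$. This holds for all but finitely many $k$, which contradicts Proposition 6.1 as $n\to\infty$. $\square$

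**Remark 6.2.** The argument of Section 5 uses only the upper bound in (4). The lower bound enters once, in Lemma 4.2.b). The covering is what makes a metric with both bounds embeddable into a Hadamard space. By [MM], these metrics $c$ cannot embed into Hilbert space with uniformly bounded distortion.

## Appendix

Here we prove Theorem 1.3. The two lemmas below are known in substance, and we give proofs for completeness. The first uses Euclidean cones to truncate a metric, as in [MN3]. The second is G. Minty's extension theorem ([Mi]) with a Hadamard target; see [LS] and [MN2] for extension theorems of this kind.

**Lemma A.1.** *For every Hadamard space $Y$, there are a Hadamard space $Y'$ and a map $\Phi:Y\to Y'$ such that*
$$d(x,y)\le d(\Phi(x),\Phi(y))^2\le6\,d(x,y).$$

*Proof.* For $r>0$, the space $(Y,d/r)$ is CAT(1), so its Euclidean cone is CAT(0). Place $Y$ on the sphere of radius $r$ in this cone. Two points at distance $t>0$ in $Y$ are then at distance
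$$\omega_r(t)=2r\sin\bigl(\tfrac12\min(t/r,\pi)\bigr).$$
We have $\omega_r(t)\le\min(t,2r)$, and $\omega_r(t)=2r$ when $t\ge\pi r$. Put $\Omega(t)=\sum_{j\in\mathbf Z}2^{-j}\omega_{2^j}(t)^2$.

The terms with $2^j\le t/\pi$ have sum greater than $4t/\pi$, so $\Omega(t)\ge t$. Next, choose $j_0$ with $2^{j_0}=\alpha t$ and $1/2\le\alpha<1$. Splitting the sum at $j_0$ gives $\Omega(t)\le(4\alpha+2/\alpha)t\le6t$.

Rescale the $j$th cone by $2^{-j/2}$, and take as its base point the image of a fixed point of $Y$. Let $Y'$ be the completed $\ell^2$-product of these pointed spaces, and $\Phi$ the diagonal map. Then $d(\Phi(x),\Phi(y))^2=\Omega(d(x,y))$. $\square$

**Lemma A.2.** *Let $A$ be a nonempty subset of a metric space $Z$, and let $Y$ be a Hadamard space. Every map $f:A\to Y$ with $d(f(x),f(y))^2\le d(x,y)$ extends to a map $Z\to Y$ satisfying the same inequality.*

*Proof.* By Zorn's lemma, it suffices to extend $f$ to one more point $z$. We need a point common to the balls
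$$\{y\in Y:\ d(y,f(x))^2\le d(z,x)+\eta\},\qquad x\in A,\ \eta>0.$$
In a Hadamard space, a family of bounded closed convex sets has a common point as soon as all its finite subfamilies do ([Mo, Th. 14]). So consider $x_1,\dots,x_k\in A$, and put $y_j=f(x_j)$ and $r_j=d(z,x_j)$. Let
$$U=\{u\in\mathbf R^k:\ \text{there is }y\in Y\text{ with }d(y,y_j)^2-r_j\le u_j\text{ for all }j\}.$$
This set is convex, and stable under increasing the coordinates. We must show that $0$ lies in its closure.

If it does not, the separation theorem gives weights $p_j\ge0$ of sum $1$ such that $\sum p_j\,(d(y,y_j)^2-r_j)>0$ for all $y\in Y$. Let $b$ be the barycenter of the $y_j$ with these weights. Apply (2) at each point $y_l$ and average with the weights $p_l$. This gives
$$2\sum_jp_j\,d(b,y_j)^2\le\sum_{j,l}p_jp_l\,d(y_j,y_l)^2\le\sum_{j,l}p_jp_l\,(r_j+r_l)=2\sum_jp_jr_j,$$
a contradiction. $\square$

*Proof of Theorem 1.3.* Write $Z=A_1\cup\dots\cup A_k$, where we may assume all $A_j$ nonempty, and put $L=\sqrt{6D}$. By Lemmas A.1 and A.2, there are Hadamard spaces $Y_j$ and maps $f_j:Z\to Y_j$ such that
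$$d(f_j(x),f_j(y))\le d(x,y)^{1/2}\ \text{ on }Z,\qquad d(f_j(x),f_j(y))\ge L^{-1}d(x,y)^{1/2}\ \text{ on }A_j.$$
As in [MM], we add coordinates which measure the distance to the pieces. Put $u_j(x)=d(x,A_j)^{1/2}$, and let
$$F=(f_1,u_1,\dots,f_k,u_k):Z\to\prod_j(Y_j\times\mathbf R).$$
Then $d(F(x),F(y))^2\le2k\,d(x,y)$.

Conversely, let $x\in A_j$ and $y\in Z$. For every $z\in A_j$,
$$d(x,y)^{1/2}\le d(x,z)^{1/2}+d(z,y)^{1/2}\le L\,d(f_j(x),f_j(y))+(L+1)\,d(z,y)^{1/2}.$$
Take the infimum over $z$, and note that $u_j(x)=0$. We obtain
$$d(x,y)^{1/2}\le L\,d(f_j(x),f_j(y))+2L\,|u_j(x)-u_j(y)|\le\sqrt5\,L\,d(F(x),F(y)).$$
So the distortion of $F$ on $(Z,d^{1/2})$ is at most $\sqrt{60kD}\le8\sqrt{kD}$. $\square$
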